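# A short proof of the Tekin–Yener secrecy region for the Gaussian multiple-access wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tekin and Yener's achievability theorem for the Gaussian multiple-access wiretap channel with any number of users. A one-paragraph recursion chooses the randomization rates. A single Gaussian convolution then bounds both the decoding error and the leakage. No coding, resolvability, hashing or polymatroid theorem is quoted, and degenerate and boundary cases need no separate treatment.

## 1. The theorem

Logarithms are natural. Let $\mathcal K=\{1,\dots,K\}$. For a vector $x\in\mathbb R^K$ and a set $S\subseteq\mathcal K$, write $x(S)=\sum_{k\in S}x_k$.

The users have independent messages $W=(W_1,\dots,W_K)$, with $W_k$ uniform on $\{1,\dots,M_k\}$. Using private randomness, user $k$ sends $X_k\in\mathbb R^n$ with $\|X_k\|^2\le nP_{k,\max}$. In the standard form of [1], the receiver and the eavesdropper observe

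$$Y=\sum_k X_k+N_Y,\qquad Z=\sum_k\sqrt{h_k}\,X_k+N_Z,$$

where each noise has law $\mathcal N(0,I_n)$. The receiver outputs an estimate $\hat W$, and $P_e=\Pr(\hat W\ne W)$.

For powers $0\le P_k\le P_{k,\max}$, put

$$C_Y(S)=\tfrac12\log\Big(1+\sum_{k\in S}P_k\Big),\qquad C_Z(S)=\tfrac12\log\Big(1+\sum_{k\in S}h_kP_k\Big),$$

$$\tilde C(S)=C_Z(\mathcal K)-C_Z(S^c).$$

These are the quantities $C^{(\mathsf M)}_S$, $C^{(\mathsf W)}_S$ and $\tilde C^{(\mathsf W)}_S$ of [1].

**Theorem 1** (Tekin and Yener [1, Theorem 1]). *Suppose the rates $R_k\ge0$ satisfy*

$$R(S)\le C_Y(S)-\tilde C(S)\qquad\text{for all }S\subseteq\mathcal K.\tag{1}$$

*For every $\epsilon>0$ and all large $n$, Gaussian random codebooks yield a code in which every codeword meets the power constraint and*

$$\tfrac1n\log M_k\ge R_k-\epsilon\ \ \text{for all }k,\qquad P_e\le\epsilon,\qquad H(W_S\mid Z)\ge(1-\epsilon)H(W_S)\ \ \text{for all }S.$$

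The condition $P\in\mathcal P$ in [1] says that the right side of (1) is nonnegative for every $S$, so it follows from (1).

## 2. Previous proofs and what is new

### The original argument

Following Wyner [2], each user hides its message by also encoding a random dummy index, of some rate $r_k$. The argument in [1] requires only $r(\mathcal K)=C_Z(\mathcal K)$ and $R(S)+r(S)\le C_Y(S)$. It asserts that the individual dummy rates are unimportant.

These conditions do not suffice. Take $K=2$, $P=(1,1)$ and $h=(\frac14,\frac14)$, with $r=(0,\frac12\log\frac32)$, $R_2=0$ and $R_1>0$ small. All the conditions hold. But user 1 encodes deterministically, and the eavesdropper decodes $W_1$ by treating user 2 as noise. So the argument in [1] is incomplete.

### Later proofs

For finite alphabets, the corresponding region was obtained for two users by Yassaee and Aref [3]. It was obtained for $K$ users by Chen, Koyluoglu and Vinck [4], and with strong secrecy by Hayashi and Chen [5].

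Xu, Wong and Caire [6] give a detailed $K$-user proof. They obtain the dummy rates by Fourier–Motzkin elimination combined with induction, and they prove a separate $K$-user resolvability theorem.

Chou [7] treats quantum channels using distributed source coding and distributed hashing. He eliminates the auxiliary rates with the submodular sandwich theorem, which is due to Frank [8]. Wakakuwa [9] uses the same elimination for a related problem.

Several of these papers prove more than Theorem 1 in other directions. The comparison below concerns only the work needed for Theorem 1.

### What is new

The contribution is the proof. The shortest route to Theorem 1 that I know from the earlier work has the five components in the middle column.

| Task | Known route | This proof |
|---|---|---|
| Dummy rates | Frank's theorem, or the elimination in [6] | An explicit recursion (Lemma 2) |
| Reliability | The multiple-access coding theorem | One convolution (Lemma 3) |
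| Secrecy | A resolvability or hashing theorem, or decoding at the eavesdropper plus Fano's inequality | The same convolution |
| Equality in (1) | Strict inequalities, closure, and a reduction for degenerate cases | No separate step |
| Power constraint | Power back-off with expurgation, or quantization | A constant factor |

The fourth row matters. The usual analysis asks for $\tilde C(S)<r(S)<C_Y(S)-R(S)$, and this can be infeasible however much the message rates are reduced. For example, take $P=(4,1)$ and $h=(\frac14,2)$. Then $\tilde C(\{2\})=C_Y(\{2\})$, yet (1) allows $R=(\frac12\log\frac32,0)$. Taking a closure cannot repair an empty system, as Hayashi and Chen [10] point out for the two-way channel.

We avoid strict inequalities altogether. Secrecy needs no slack, because $O(\sqrt n)$ leakage is enough. Reliability needs slack only for sets containing a user with more than one message, and that user's rate loss $\epsilon$ supplies it.

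### Borrowed ideas

- Lemma 2 is a case of Frank's theorem. Its proof below is modelled on the one-dimensional step of the Hahn–Banach theorem. It can also be read as a compressed Fourier–Motzkin induction, the strategy of [6].
- Averaging over unsent codewords with Jensen's inequality comes from Hayashi [11], Hou and Kramer [12], and Yassaee, Aref and Gohari [13].
- Ignoring errors in unwanted indices is the indirect decoding of Nair and El Gamal [14].
- Conditioning the ensemble on the power constraint and bounding its density goes back to Gallager [15].

None of these works is used as a black box.

## 3. Proof of Theorem 1

### 3.1 The dummy rates

**Lemma 2.** *If (1) holds, there is $r\in\mathbb R^K$ such that*

$$\tilde C(S)\le r(S)\le C_Y(S)-R(S)\qquad\text{for all }S\subseteq\mathcal K.$$

*In particular, $r_k\ge\tilde C(\{k\})\ge0$.*

*Proof.* Both $C=C_Y$ and $C=C_Z$ satisfy $C(S)+C(T)\ge C(S\cup T)+C(S\cap T)$, because $(u+v)(u+w)\ge u(u+v+w)$ for $u,v,w\ge0$. Taking complements, so does $-\tilde C$. Hence, for every $r$, the function

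$$D(A,B)=\big[r(A)-\tilde C(A)\big]+\big[C_Y(B)-R(B)-r(B)\big]$$

satisfies

$$D(A,B)+D(A',B')\ge D(A\cup A',B\cup B')+D(A\cap A',B\cap B').\tag{2}$$

Call $(A,B)$ a *$k$-pair* if $A$ and $B$ agree outside $\{1,\dots,k\}$. On $k$-pairs, $D$ involves only $r_1,\dots,r_k$. We choose these numbers in turn so that $D\ge0$ on all $k$-pairs. For $k=0$ this is (1).

Given $r_1,\dots,r_{k-1}$, let $r_k$ be the least number that makes $D(A,B)\ge0$ for all $k$-pairs with $k\in A\setminus B$. Then $D(A,B)=0$ for one such pair. It remains to check the $k$-pairs $(A',B')$ with $k\in B'\setminus A'$. For these, $k$ lies in both unions in (2) and in neither intersection. So both pairs on the right of (2) are $(k-1)$-pairs, and $D(A',B')\ge0$.

At $k=K$ we have $D\ge0$ everywhere. The inequalities $D(S,\emptyset)\ge0$ and $D(\emptyset,S)\ge0$ are the claim. ∎

### 3.2 The code

Set

$$M_k=\lceil e^{n(R_k-\epsilon)}\rceil,\qquad L_k=\lceil e^{nr_k}\rceil,$$

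and let $M_S$ and $L_S$ be the products over $k\in S$. We always have $L_k\le2e^{nr_k}$ and $M_k\le2e^{nR_k}$. If $M_k>1$, we also have $M_k\le2e^{n(R_k-\epsilon)}$. Lemma 2 therefore gives

$$L_S\ge e^{n\tilde C(S)}\ \text{ for all }S,\qquad M_SL_S\le4^Ke^{n(C_Y(S)-\epsilon)}\ \text{ if }M_S>1.\tag{3}$$

**Codebooks.** User $k$ has a codeword $X_k(j_k)$ for each index $j_k=(w_k,\ell_k)$ with $1\le w_k\le M_k$ and $1\le\ell_k\le L_k$. Draw the codewords independently from $\mathcal N(0,P_kI_n)$, redrawing each until its squared norm is at most $nP_k$.

If $P_k=0$, every draw is accepted. Otherwise a draw is accepted with probability $\Pr(\chi_n^2\le n)$, which tends to $\frac12$ by the central limit theorem. Let $1/c$ be the product of the $K$ acceptance probabilities, so that $c\le3^K$ for large $n$. Conditioning on an event of probability $p$ multiplies densities by at most $1/p$. Hence:

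> (G) A nonnegative function of at most one codeword per user has expectation at most $c$ times its expectation for unconditioned Gaussian codewords.

**Encoding.** User $k$ picks $\ell_k$ uniformly, sets $J_k=(W_k,\ell_k)$, and sends $X_k=X_k(J_k)$.

**Decoding.** The receiver finds a tuple $j=(j_1,\dots,j_K)$ minimizing $\|Y-\sum_kX_k(j_k)\|$ and outputs its message part $w$.

Say that $j$ has *difference set* $S$ if $S=\{k:j_k\ne J_k\}$. Let $\mathcal F$ be the $\sigma$-field generated by $J$, the sent codewords and the two noises. Given $\mathcal F$, the unsent codewords are still independent with their original laws.

### 3.3 One estimate for both receivers

Let $V$ be either $Y$ or $Z$, and write $V=N+\sum_k\sqrt{a_k}X_k$, where $a_k=1$ or $a_k=h_k$ respectively. Let $\varphi_v$ be the density of $\mathcal N(0,vI_n)$. The likelihood of a tuple $j$ relative to the sent tuple is

$$\Lambda_V(j)=\frac{\varphi_1\big(V-\sum_k\sqrt{a_k}X_k(j_k)\big)}{\varphi_1(N)}.$$

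Define

$$N_S=N+\sum_{k\in S}\sqrt{a_k}X_k,\qquad v_S=1+\sum_{k\in S}a_kP_k,\qquad \xi_S=\frac12\Big(\frac{\|N_S\|^2}{v_S}-\|N\|^2\Big),$$

and put $\Delta_V=\max_S|\xi_S|$. These variables are $\mathcal F$-measurable. The formula for the Gaussian density gives

$$\varphi_{v_S}(N_S)=\varphi_1(N)\,e^{-nC_V(S)-\xi_S}.\tag{4}$$

**Lemma 3.** *If $j$ has difference set $S$, then*

$$\mathbb E[\Lambda_V(j)\mid\mathcal F]\le c\,e^{-nC_V(S)-\xi_S}.$$

*Moreover, $\mathbb E\Delta_V=O(\sqrt n)$.*

*Proof.* The numerator of $\Lambda_V(j)$ is $\varphi_1(N_S-U)$, where $U=\sum_{k\in S}\sqrt{a_k}X_k(j_k)$ involves only unsent codewords. For unconditioned Gaussian codewords, $U\sim\mathcal N(0,(v_S-1)I_n)$. Averaging over $U$ is then a Gaussian convolution and gives $\varphi_{v_S}(N_S)$. Now apply (G) and (4).

For unconditioned Gaussian codewords, $\|N_S\|^2/v_S$ and $\|N\|^2$ are both $\chi_n^2$, with mean $n$ and variance $2n$. In that case $\mathbb E|\xi_S|\le\sqrt{2n}$. By (G), $\mathbb E\Delta_V\le2^Kc\sqrt{2n}$. ∎

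### 3.4 Reliability

If $\hat W\ne W$, some tuple $j$ with $w\ne W$ has $\Lambda_Y(j)\ge1$. Its difference set $S$ satisfies $M_S>1$, and at most $M_SL_S$ tuples have that difference set. Markov's inequality, Lemma 3 and (3) give

$$\Pr(\hat W\ne W\mid\mathcal F)\le c\sum_{S:\,M_S>1}M_SL_S\,e^{-nC_Y(S)+\Delta_Y}\le8^Kc\,e^{\Delta_Y-n\epsilon}.$$

The error probability averaged over codebooks therefore satisfies

$$\mathbb EP_e\le\Pr(\Delta_Y>n\epsilon/2)+8^Kc\,e^{-n\epsilon/2}=O(n^{-1/2}).\tag{5}$$

### 3.5 Secrecy

Now take $V=Z$. For a fixed codebook, let $p(z\mid w)$ be the density of $Z$ given $W=w$, and let $q=\varphi_{v_{\mathcal K}}$. Then

$$I(W;Z)\le\mathbb E\Big[\log\frac{p(Z\mid W)}{q(Z)}\ \Big|\ \text{codebook}\Big],\tag{6}$$

because the right side exceeds the left by the relative entropy between the law of $Z$ and $q$.

The density $p(Z\mid W)$ is an average over the $L_{\mathcal K}$ dummy tuples. Since $Z=N_{\mathcal K}$, equation (4) gives

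$$\frac{p(Z\mid W)}{q(Z)}=\frac{e^{nC_Z(\mathcal K)+\xi_{\mathcal K}}}{L_{\mathcal K}}\sum_{j:\,w=W}\Lambda_Z(j).$$

At most $L_S$ tuples in this sum have difference set $S$. Using Lemma 3, the identity $C_Z(\mathcal K)-C_Z(S)=\tilde C(S^c)$, and (3), we obtain

$$\mathbb E\Big[\frac{p(Z\mid W)}{q(Z)}\ \Big|\ \mathcal F\Big]\le c\sum_{S\subseteq\mathcal K}\frac{e^{n\tilde C(S^c)}}{L_{S^c}}\,e^{\xi_{\mathcal K}-\xi_S}\le2^Kc\,e^{2\Delta_Z}.\tag{7}$$

Average (6) over codebooks and apply Jensen's inequality conditionally on $\mathcal F$. This gives

$$\mathbb E\,I(W;Z)\le\log(2^Kc)+2\,\mathbb E\Delta_Z=O(\sqrt n).\tag{8}$$

### 3.6 Choosing a codebook

By (5) and (8), some codebook has $P_e+\frac1nI(W;Z)=O(n^{-1/2})$. It meets the rate and power requirements by construction.

If $H(W_S)=0$, the secrecy requirement for $S$ is trivial. Otherwise $S$ contains a user with $R_k>\epsilon$, so $H(W_S)\ge n(R_k-\epsilon)$ grows linearly in $n$. On the other hand,

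$$H(W_S)-H(W_S\mid Z)\le I(W;Z)=O(\sqrt n).$$

All the requirements of Theorem 1 therefore hold for large $n$. ∎

## 4. Two supplements

Neither supplement is needed for Theorem 1.

### 4.1 Strong secrecy

A small change gives the stronger secrecy criterion used in [3, 5, 6], again on the whole region.

**Proposition 4.** *The codes in Theorem 1 can be chosen so that $P_e\to0$ and $I(W;Z)\to0$.*

*Proof.* Let $\delta=\epsilon/(2K+2)$ and increase each $r_k$ by $2\delta$. Draw the codewords with variance $\theta P_k$, still subject to the test $\|x\|^2\le nP_k$. Recompute $C_Y$, $C_Z$, $\tilde C$ and $v_S$ at the powers $\theta P$. For a fixed $\theta<1$ close enough to 1, continuity turns (3) into

$$L_S\ge e^{n(\tilde C(S)+\delta)}\ \text{ if }S\ne\emptyset,\qquad M_SL_S\le4^Ke^{n(C_Y(S)-\delta)}\ \text{ if }M_S>1.$$

Now $c\to1$ by the law of large numbers. Lemma 3 is unchanged, and (5) holds with $\delta$ in place of $\epsilon$.

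In the sum in (7), the term $S=\mathcal K$ equals 1, and every other term is at most $e^{2\Delta_Z-n\delta}$. Hence

$$\begin{aligned}\mathbb E\,I(W;Z)&\le\log c+\mathbb E\log\big(1+2^Ke^{2\Delta_Z-n\delta}\big)\\&\le\log c+2^Ke^{-n\delta/2}+\mathbb E(2\Delta_Z-n\delta/2)^+.\end{aligned}$$

The second inequality holds because $u\mapsto\log(1+2^Ke^{u-n\delta})$ is increasing and 1-Lipschitz.

The fourth central moment of $\chi_n^2$ is $O(n^2)$, so (G) gives $\mathbb E\Delta_Z^4=O(n^2)$. Since $(x-a)^+\le x^4/a^3$ for $a>0$, the last term is $O(1/n)$. Thus $\mathbb E[P_e+I(W;Z)]\to0$, and some codebook does at least as well as the average. ∎

### 4.2 The optimal power allocation

The other theorem of [1] maximizes $C_Y(\mathcal K)-C_Z(\mathcal K)$ over $\mathcal P$. Equivalently, it minimizes

$$\rho(P)=\frac{1+\sum_kh_kP_k}{1+\sum_kP_k}.$$

The standard linearization of a ratio solves this without Lagrange multipliers. Let $\rho^*\le\rho(0)=1$ be the minimum over the whole box $0\le P_k\le P_{k,\max}$. The affine function

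$$1-\rho^*+\sum_k(h_k-\rho^*)P_k$$

is nonnegative on the box and vanishes exactly at the minimizers of $\rho$. So the minimizers are the points with $P_k=P_{k,\max}$ when $h_k<\rho^*$ and $P_k=0$ when $h_k>\rho^*$. Take $P_k=0$ also when $h_k=\rho^*$.

Every transmitting user then has $h_k<1$. Hence $\tilde C(S)\le C_Z(S)\le C_Y(S)$ for all $S$, so this point lies in $\mathcal P$ and is optimal there. This is the threshold rule of [1, Theorem 2].
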